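\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Cram\'er distance and discretizations: a short proof]{Cram\'er distance and discretizations of circle expanding maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{corintro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
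\newcommand{\D}{\mathcal{D}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Disc}{\operatorname{d_C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\hg}{\widehat g}
\newcommand{\hPhi}{\widehat\Phi}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guih\'eneuf and Monge on the Cram\'er distance between the $k$-th image of Lebesgue measure by a generic $C^r$ expanding circle map and its analogue on a grid of $N$ points, as $N$ goes to infinity. The proof covers every $r\in[1,+\infty]$ and every $k$. It rests on an exact formula: the distribution function of the discretized measure is a sum of rounded inverse branches. The limit is then the variance of a linear combination of independent uniform variables. We also correct one term of the original statement, in which a square was lost.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

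\section{Introduction}

\subsection*{Motivations}

Lanford \cite{Lan} asked how much of the statistical behaviour of an expanding circle map survives when its orbits are computed in finite precision. The model is the following. Let $f$ be a $C^1$ map of $\Sp^1=\R/\Z$ with $f'>1$, and let $E_N=(\frac1N\Z)/\Z$. The \emph{discretization} $f_N:E_N\to E_N$ sends $x$ to a point of $E_N$ nearest to $f(x)$; ties may be broken in any way. We write $\Leb$ for Lebesgue measure and $\Leb_N$ for the uniform probability measure on $E_N$.

Guih\'eneuf and Monge \cite{GM1} studied this question for a fixed number $k$ of iterations. They compared $f^k_*(\Leb)$ with $(f_N^k)_*(\Leb_N)$ in the \emph{Cram\'er distance} $\Disc$, which is the $L^2$ distance between distribution functions modulo constants, and found its asymptotics in $N$ for generic $f$. Their proof treats sequences of linear maps by means of model sets, and then computes correlations between the branches of a tree of linear maps. It returns to $f$ through a quantitative Weyl criterion, Thom's transversality theorem and the local-to-global argument of \cite{Gui}. We know of no other proof. Our purpose is to give a direct one, which needs none of these steps.

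\subsection*{Main results}

A property is \emph{generic} if it holds on a countable intersection of dense open subsets of the space of $C^r$ expanding maps. When $r$ is not an integer, $C^r$ is the usual H\"older space. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\Sp^1)$, and by
\[L_f\phi(y)=\sum_{f(x)=y}\frac{\phi(x)}{f'(x)}\]
the transfer operator, so that $L_f^m1$ is the density of $f^m_*(\Leb)$.

\begin{theo}\label{MainTheo}
Let $1\le r\le+\infty$. For a generic $C^r$ expanding map $f$ of $\Sp^1$ and every integer $k\ge0$,
\begin{equation}\label{EqMain}
\lim_{N\to+\infty}N^2\Disc\Big(f^k_*(\Leb),(f_N^k)_*(\Leb_N)\Big)^2
=\frac1{12}\sum_{m=0}^{k}\big\langle D(f^{k-m}),(L_f^m1)^2\big\rangle .
\end{equation}
\end{theo}

This is the main theorem of \cite{GM1}, under the same hypotheses, with one correction. The limit stated there\footnote{All our references to statements of \cite{GM1} are to its arXiv version.}, and again in \cite{GM2}, is
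\begin{equation}\label{EqPrinted}
\frac1{12}+\frac1{12}\sum_{m=0}^{k-1}\big\langle D(f^{k-m}),(L_f^m1)^2\big\rangle .
\end{equation}
It has $\frac1{12}$ in place of the term $m=k$ of \eqref{EqMain}, which equals $\frac1{12}\|L_f^k1\|_2^2$. The two expressions agree for $k=0$. For other values of $k$, the uncorrected formula is false.

\begin{corintro}\label{CoroPrinted}
For a generic $C^r$ expanding map $f$ and every $k\ge1$, the limit in \eqref{EqMain} exceeds \eqref{EqPrinted} by $\frac1{12}\|L_f^k1-1\|_2^2>0$.
\end{corintro}

The difference comes from a dropped exponent, which we locate in Remark~\ref{RemSquare}.

\subsection*{Overview of the paper}

Rounding preserves order. Hence, on the real line, the grid points that land to the left of a given point form a half-line of the grid. To count them, it is enough to follow the end of this half-line backwards in time. If we place this end halfway between two grid points, it moves by the inverse of the map, rounded to a nearest midpoint.

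After the preliminaries of Section~\ref{SecPrelim}, we use this observation in Section~\ref{SecTree} to write the difference of the two distribution functions at a point $y$. Up to a negligible term, it is a linear combination of backward roundoff errors, one for each vertex of the tree of preimages of $y$ (Proposition~\ref{PropExpansion}). When $y$ is drawn uniformly at random, the Riemann--Lebesgue lemma and a comparison of volumes show that these errors become independent and uniform, provided that $f$ satisfies a nonresonance condition (Proposition~\ref{PropUnif}). As $y$ is a continuous variable, no scale between $1/N$ and $1$ has to be introduced.

In Section~\ref{SecFormula} we add up the variances; the level $k-m$ of the tree gives the term of index $m$ in \eqref{EqMain}. We then show that nonresonance is generic, by Fubini's theorem in a family with two parameters. The proofs use only textbook measure theory and calculus.

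\subsection*{Context}

The use of the preimage tree, with a rational independence condition on the derivatives along it, comes from \cite{Gui,GM1}. The closest predecessor of our Proposition~\ref{PropExpansion} is \cite[Proposition~3.9]{GM1}, which expresses the difference of distribution functions, for a sequence of linear maps, as an affine function on a fundamental domain of a torus. Our perturbation lemma is an elementary form of the jet transversality used in these two papers.

The asymptotic independence and uniform distribution of roundoff errors along \emph{forward} orbits are due to Vladimirov \cite{Vla}, Diamond and Vladimirov \cite{DV98}, and Flockermann \cite{Flo}. Triangular maps that preserve volume already play a role in \cite{Vla} and in \cite[Section~3.4]{GM1}. Diamond and Vladimirov also studied backward orbits of discretizations, as set-valued Markov chains and as branching processes \cite{DV02a,DV02b}.

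Two more ingredients are classical in other settings. Deducing uniform distribution modulo $1$ from the existence of a density goes back to Poincar\'e's method of arbitrary functions; see \cite{JWW} for results of this kind on quantization errors. Running a monotone system backwards on the lattice of midpoints is the usual duality for coalescing walks, see for instance \cite{TW}.

\section{Preliminaries: distribution functions}\label{SecPrelim}

A probability measure $\mu$ on $\Sp^1$ lifts to a $1$-periodic measure $\widetilde\mu$ on $\R$. We call \emph{distribution function} of $\mu$ any $\Phi:\R\to\R$ such that $\Phi(b)-\Phi(a)=\widetilde\mu((a,b])$ for all $a<b$. It is unique up to an additive constant.

\begin{definition}
Let $H$ be the difference between distribution functions of $\mu$ and of $\nu$. The \emph{Cram\'er distance} is given by
\begin{equation}\label{EqCramer}
\Disc(\mu,\nu)^2=\min_{c\in\R}\int_0^1(H-c)^2=\int_0^1H^2-\Big(\int_0^1H\Big)^2 .
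\end{equation}
\end{definition}

The next lemma will be applied both to $f$ and to $f_N$.

\begin{lemma}\label{LemPush}
Let $X$ be $\R$ or $\frac1N\Z$, and let $d\ge1$ be an integer. Let $h:X\to X$ and a nondecreasing map $\gamma:\R\to\R$ satisfy, for all $x\in X$ and $y\in\R$,
\[h(x+1)=h(x)+d\qquad\text{and}\qquad h(x)\le y\iff x\le\gamma(y).\]
If $\Phi$ is a distribution function of a probability measure $\mu$ on $X/\Z$, then
\[y\longmapsto\sum_{j=0}^{d-1}\Phi\big(\gamma(y+j)\big)\]
is a distribution function of the image of $\mu$ by the map that $h$ induces on $X/\Z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemPush}]
The lift of the image measure gives to $(a,b]$ the mass
\[\sum_{n\in\Z}\widetilde\mu\big\{x\in X\cap[0,1)\mid a<h(x)+n\le b\big\}.\]
Write $n=dq-j$ with $q\in\Z$ and $0\le j<d$, so that $h(x)+n=h(x+q)-j$. Summing over $q$, this mass becomes
\[\sum_{j=0}^{d-1}\widetilde\mu\big\{x\in X\mid a+j<h(x)\le b+j\big\}
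=\sum_{j=0}^{d-1}\widetilde\mu\big((\gamma(a+j),\gamma(b+j)]\big).\qedhere\]
\end{proof}

\section{The tree of rounded preimages}\label{SecTree}

In this section we fix an integer $k\ge0$ and a $C^1$ expanding map $f$ of degree $d$. The notation $o(1)$ stands for a quantity that tends to $0$ as $N\to+\infty$, uniformly in $y$.

\subsection{Definitions}

\subsubsection*{Inverse branches}
Let $F:\R\to\R$ be a lift of $f$, and let $G=F^{-1}$. The function $G'$ is continuous and $d$-periodic, and $0<G'<1$.

Let $T_k$ be the set of words $v$ of length $|v|\le k$ on the alphabet $\{0,\dots,d-1\}$, including the empty word $\emptyset$. We write $w\preceq v$ when $w$ is a prefix of $v$, possibly equal to $v$. Define increasing $C^1$ diffeomorphisms of $\R$ by
\[g_\emptyset(y)=y,\qquad g_{vj}(y)=G\big(g_v(y)+j\big).\]
Modulo $1$, the points $g_v(y)$ with $|v|=m$ list $f^{-m}(y)$ without repetition. Moreover,
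\begin{equation}\label{EqBranches}
g_{wu}=g_u\circ g_w,\qquad g_v'=\frac1{D(f^{|v|})\circ g_v},\qquad \sum_{|v|=m}g_v'=L_f^m1 .
\end{equation}

\begin{definition}\label{DefNonres}
The map $f$ is \emph{$k$-nonresonant} if, for almost every $y$, the family $(g_v'(y))_{v\in T_k}$ is linearly independent over $\Q$. Equivalently, for every nonzero $n\in\Z^{T_k}$, the closed set
\[Z_n(f)=\Big\{y\in\R\ \Big|\ \sum_{v\in T_k}n_vg_v'(y)=0\Big\}\]
has measure zero.
\end{definition}

By \eqref{EqBranches}, a change of lift only permutes this family, so the property depends only on $f$.

\subsubsection*{Rounded inverse branches}
Let $F_N:\frac1N\Z\to\frac1N\Z$ be a lift of $f_N$ with $|F_N-F|\le\frac1{2N}$ and $F_N(x+1)=F_N(x)+d$. It is increasing, since $F'>1$. We call \emph{midpoints} the elements of $\frac1N(\Z+\frac12)$, and we define the midpoint
\[G_N(y)=\max\big\{x\in\tfrac1N\Z\mid F_N(x)\le y\big\}+\frac1{2N}.\]
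Thus $F_N(x)\le y\iff x\le G_N(y)$, for $x\in\frac1N\Z$ and $y\in\R$. The \emph{rounded inverse branches} are
\[\hg_\emptyset(y)=\frac{\lfloor Ny\rfloor+1/2}{N},\qquad \hg_{vj}(y)=G_N\big(\hg_v(y)+j\big).\]
All their values are midpoints.

\subsubsection*{Roundoff errors}
The \emph{backward roundoff errors} are the functions of $y$ given by
\[e_\emptyset=N(\hg_\emptyset-g_\emptyset),\qquad e_{vj}=N\big(\hg_{vj}-G(\hg_v+j)\big).\]
Like the $\hg_v$, they depend on $N$. We set $e=(e_v)_{v\in T_k}$ and $W=[-\frac12,\frac12]^{T_k}$.

\subsection{Distribution functions and roundoff errors}

The following proposition requires no genericity.

\begin{prop}\label{PropExpansion}
\leavevmode
\begin{enumerate}
\item[(i)] The sums $\sum_{|v|=k}g_v$ and $\sum_{|v|=k}\hg_v$ are distribution functions of $f^k_*(\Leb)$ and $(f_N^k)_*(\Leb_N)$ respectively.
\item[(ii)] For every $y$, the vector $e(y)$ belongs to $W$.
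\item[(iii)] For every $v\in T_k$,
\begin{equation}\label{EqExpansion}
N(\hg_v-g_v)=\sum_{w\preceq v}\frac{g_v'}{g_w'}\,e_w+o(1).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PropExpansion}]
(i) The function $\hPhi_0=\hg_\emptyset$ is a distribution function of $\Leb_N$, and it fixes every midpoint. By Lemma~\ref{LemPush}, the relation $\hPhi_{m+1}(y)=\sum_j\hPhi_m(G_N(y+j))$ defines distribution functions $\hPhi_m$ of the measures $(f_N^m)_*(\Leb_N)$. These measures are carried by the grid, so $\hPhi_k=\hPhi_k\circ\hg_\emptyset$. Hence
\[\hPhi_k=\hPhi_k\circ\hg_\emptyset=\sum_{|v|=1}\hPhi_{k-1}\circ\hg_v=\dots=\sum_{|v|=k}\hPhi_0\circ\hg_v=\sum_{|v|=k}\hg_v .\]
The same computation, with $G$ in place of $G_N$ and the identity in place of $\hg_\emptyset$, treats $f^k_*(\Leb)$.

(ii) Clearly $|e_\emptyset|\le\frac12$. Let $z$ be a midpoint, and consider the consecutive grid points $x_\pm=G_N(z)\pm\frac1{2N}$. By definition of $G_N$, we have $F_N(x_-)\le z<F_N(x_+)$. As $F_N(x_\pm)$ are grid points, both are at distance at least $\frac1{2N}$ from $z$. Therefore $F(x_-)\le z\le F(x_+)$, that is, $|G_N(z)-G(z)|\le\frac1{2N}$. Taking $z=\hg_v(y)+j$ gives $|e_{vj}(y)|\le\frac12$.

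(iii) Let $\Delta_v=N(\hg_v-g_v)$. Then $\Delta_\emptyset=e_\emptyset$, and the mean value theorem gives
\[\Delta_{vj}=e_{vj}+G'(\xi)\,\Delta_v\qquad\text{with}\quad|\xi-(g_v+j)|\le|\Delta_v|/N .\]
Since $0<G'<1$, it follows from (ii) that $|\Delta_v|\le(k+1)/2$ for all $v\in T_k$. By uniform continuity, $G'(\xi)=G'(g_v+j)+o(1)=g'_{vj}/g_v'+o(1)$. So
\[\Delta_{vj}=e_{vj}+\frac{g'_{vj}}{g'_v}\,\Delta_v+o(1),\]
and \eqref{EqExpansion} follows by induction on $|v|$.
\end{proof}

\subsection{Uniform distribution of errors}

We now regard $y$ as a random variable, uniform on $[0,1]$. Let $\T=(\R/\Z)^{T_k}$. Lebesgue measure is a probability measure on each of the compact spaces $[0,1]\times W$ and $[0,1]\times\T$.

\begin{prop}\label{PropUnif}
If $f$ is $k$-nonresonant, then the law of $(y,e(y))$ converges weakly, as $N\to+\infty$, to Lebesgue measure on $[0,1]\times W$.
\end{prop}

We first deduce this proposition from a lemma on the exact preimages, and then prove the lemma.

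\begin{lemma}\label{LemRL}
If $f$ is $k$-nonresonant, then the law of $\big(y,(Ng_v(y)\bmod1)_{v\in T_k}\big)$ converges weakly to Lebesgue measure on $[0,1]\times\T$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropUnif}]
Consider the continuous map $S:[0,1]\times W\to[0,1]\times\T$, independent of $N$, defined by
\[S(y,t)=\bigg(y,\ \Big(\frac12-\sum_{w\preceq v}\frac{g_v'(y)}{g_w'(y)}\,t_w\ \bmod1\Big)_{v\in T_k}\bigg).\]
For fixed $y$, this is an affine map of $t$ followed by the projection onto $\T$. If words are sorted by length, the matrix of the affine map is triangular with $-1$ on the diagonal, so it preserves volume. The projection does not increase volume. By Fubini's theorem, $\Leb(S(K))\le\Leb(K)$ for every compact set $K\subset[0,1]\times W$.

Let $\nu$ be a weak limit of a subsequence of the laws of $(y,e(y))$. Since $N\hg_v\equiv\frac12\pmod1$, Equation~\eqref{EqExpansion} shows that $S(y,e(y))$ is at distance $o(1)$ from $(y,(Ng_v(y)\bmod 1)_v)$. So $S_*\nu=\Leb$, by Lemma~\ref{LemRL} and the continuity of $S$. For every compact set $K$ we get
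\[\nu(K)\le\nu\big(S^{-1}(S(K))\big)=\Leb(S(K))\le\Leb(K).\]
By inner regularity $\nu\le\Leb$, and as both have mass $1$, they are equal. The set of probability measures on $[0,1]\times W$ is weakly compact, so the whole sequence converges to $\Leb$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemRL}]
By the Stone--Weierstrass theorem, it suffices to test the convergence on the functions $(y,\theta)\mapsto\phi(y)\exp(2\pi i\,n\cdot\theta)$, with $\phi$ continuous and $n\in\Z^{T_k}$. The case $n=0$ is trivial. Suppose that $n\ne0$, and let $\psi=\sum_vn_vg_v$. The open set $(0,1)\setminus Z_n(f)$ has full measure in $[0,1]$, and on each of its countably many components, $\psi$ is a $C^1$ diffeomorphism onto its image. Hence the image by $\psi$ of the measure $\phi(y)\ud y$ on $[0,1]$ has a density $\rho\in L^1(\R)$. By the Riemann--Lebesgue lemma,
\[\int_0^1\phi(y)\exp\big(2\pi iN\psi(y)\big)\ud y=\int_\R\rho(s)\exp(2\pi iNs)\ud s\underset{N\to+\infty}{\longrightarrow}0.\qedhere\]
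\end{proof}

\section{The Cram\'er distance for generic expanding maps}\label{SecFormula}

\subsection{The formula for nonresonant maps}

We start with a version of Theorem~\ref{MainTheo} whose hypothesis is explicit.

\begin{theorem}\label{ThNonres}
Formula \eqref{EqMain} holds for every $k$-nonresonant $C^1$ expanding map.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThNonres}]
By Proposition~\ref{PropExpansion}(i), we may take $H=\sum_{|v|=k}(\hg_v-g_v)$ in \eqref{EqCramer}. Summing \eqref{EqExpansion} over $|v|=k$ and using \eqref{EqBranches}, we get
\[NH=\sum_{w\in T_k}c_we_w+o(1),\qquad\text{where}\quad
c_w=\sum_{|u|=k-|w|}\frac{g'_{wu}}{g'_w}=\big(L_f^{k-|w|}1\big)\circ g_w .\]
The functions $c_w$ are continuous and do not depend on $N$. Under Lebesgue measure, the coordinates $t_w$ on $W$ are independent, with mean $0$ and variance $\frac1{12}$. Proposition~\ref{PropUnif}, applied to the function $\sum_wc_w(y)t_w$ and to its square, therefore gives
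\[\int_0^1NH\longrightarrow0\qquad\text{and}\qquad\int_0^1(NH)^2\longrightarrow\frac1{12}\sum_{w\in T_k}\int_0^1c_w^2 .\]
Finally, for $0\le m\le k$, the change of variables $y=f^{k-m}(x)$ yields
\[\sum_{|w|=k-m}\int_0^1c_w^2=\int_{\Sp^1}\sum_{f^{k-m}(x)=y}(L_f^m1)(x)^2\ud y=\big\langle D(f^{k-m}),(L_f^m1)^2\big\rangle.\qedhere\]
\end{proof}

\begin{rem}\label{RemSquare}
The term $m=k$ is the contribution of the root of the tree, that is, of the variation of $H$ inside the cells of the grid. For linear maps, this contribution is found in \cite[Lemma~3.4]{GM1} to be $1/(12\widetilde\lambda_0^2)$, where $\widetilde\lambda_0^{-1}$ is the density of the image measure. When that lemma is applied in the proof of \cite[Proposition~4.4]{GM1}, the density is $\widetilde\lambda_{tot}^{-1}$, but the term is written $1/(12\widetilde\lambda_{tot})$, without the square. For an expanding map, $\widetilde\lambda_{tot}^{-1}=L_f^k1(y)$ has integral $1$. This accounts for the constant $\frac1{12}$ in \eqref{EqPrinted}.
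\end{rem}

\subsection{Genericity of nonresonance}

\begin{prop}\label{PropGeneric}
Let $1\le r\le+\infty$. A generic $C^r$ expanding map is $k$-nonresonant for every $k\ge0$.
\end{prop}

The degree is locally constant, so we may fix it. We may also restrict to the dense open subset $\D$ of maps with $f(0)\neq0$, and normalize their lifts by $0<F(0)<1$. Then $g_v$ and $g_v'$ depend continuously on $f\in\D$, uniformly on compact sets. Finally, there are countably many pairs $(k,n)$ with $n\in\Z^{T_k}\setminus\{0\}$, so we fix one of them. We have to show that $\Leb(Z_n(f))=0$ for generic $f\in\D$.

By a \emph{rational interval} we mean a compact interval with distinct rational endpoints. The proposition will follow from a local perturbation lemma, which we prove afterwards.

\begin{lemma}\label{LemPerturb}
Let $f\in\D$, and let $y_0\in\R$ project to a point that is not periodic for $f$. There is a rational interval $I\ni y_0$ such that $f$ is a $C^r$ limit of maps $\tilde f\in\D$ with $\Leb(Z_n(\tilde f)\cap I)=0$.
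\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropGeneric}]
For a rational interval $I$ and an integer $q\ge1$, let
\[U_{I,q}=\big\{f\in\D\mid\Leb(Z_n(f)\cap I)<1/q\big\}.\]
This set is open. Indeed, if $O\supset Z_n(f)\cap I$ is an open set of measure less than $1/q$, then $\sum_v n_vg_v'$ does not vanish on the compact set $I\setminus O$, and this remains true for nearby maps. The boundary of an open set is closed and nowhere dense, so a generic $f$ lies on the boundary of none of the countably many sets $U_{I,q}$.

Take such an $f$, a nonperiodic point $y_0$, and the interval $I$ given by Lemma~\ref{LemPerturb}. For every $q$, the map $f$ lies in the closure of $U_{I,q}$, hence in $U_{I,q}$ itself. So $\Leb(Z_n(f)\cap I)=0$. Countably many such intervals cover the nonperiodic points. The periodic points are countable, because $F^m-\mathrm{id}$ is strictly increasing for every $m\ge1$. Thus $\Leb(Z_n(f))=0$.
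\end{proof}

\begin{proof}[Proof of Lemma \ref{LemPerturb}]
Let $v$ be a word of maximal length with $n_v\ne0$. If $v=\emptyset$, then $Z_n(f)$ is empty and there is nothing to prove. Otherwise write $v=uj$, where $j$ is a letter. We will perturb $F$ near $g_v(y_0)$.

The points $g_w(y_0)$, $w\in T_k$, are distinct modulo $1$: a common point of $f^{-m}(y_0)$ and $f^{-m'}(y_0)$ with $m\ne m'$ would make $y_0$ periodic. So there are $1$-periodic $C^\infty$ functions $\alpha,\beta$ that vanish near $g_w(y_0)$ for every $w\neq v$, and satisfy $\alpha(x)=1$ and $\beta(x)=x$ on a small open interval $J\ni g_v(y_0)$. Choose a rational interval $I\ni y_0$ such that $g_v(I)\subset J$, and such that $\alpha$ and $\beta$ vanish on $g_w(I)$ for every $w\ne v$. Set
\[F_{a,b}=F+a\alpha+b\beta .\]
For $(a,b)$ in a small disc $B$ centred at $0$, this is the normalized lift of a map $f_{a,b}\in\D$, whose inverse branches $g^{a,b}_w$ satisfy $g_v^{a,b}(I)\subset J$. Moreover $f_{a,b}\to f$ in the $C^r$ topology as $(a,b)\to0$.

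If $w\ne v$ and $|w|\le|v|$, then $v$ is not a prefix of $w$, and induction on $|w|$ gives $g_w^{a,b}=g_w$ on $I$. This applies to $u$, and to every $w\ne v$ with $n_w\neq0$. So, for $y\in I$, the point $x=g_v^{a,b}(y)\in J$ satisfies
\[F_{a,b}(x)=g_u(y)+j\qquad\text{and}\qquad(g_v^{a,b})'(y)=\frac{g_u'(y)}{F_{a,b}'(x)} .\]
If in addition $y\in Z_n(f_{a,b})$, it follows that
\begin{equation}\label{EqJet}
\big(F_{a,b}(x),F_{a,b}'(x)\big)\in\Gamma,
\end{equation}
where
\[\Gamma=\Big\{\big(g_u(y)+j,\,s\big)\ \Big|\ y\in I,\ s\in\R,\ \ n_vg_u'(y)+s\sum_{w\ne v}n_wg_w'(y)=0\Big\}.\]
The closed set $\Gamma\subset\R^2$ does not depend on $(a,b)$. It meets each vertical line at most once, because $g_u$ is injective and $n_vg_u'$ does not vanish. So it has zero area.

For fixed $x\in J$, the left side of \eqref{EqJet} equals $(F(x)+a+bx,\,F'(x)+b)$, which is an invertible affine function of $(a,b)$. Hence \eqref{EqJet} holds only for a null set of parameters. By Fubini's theorem, for almost every $(a,b)\in B$, the set of points $x\in J$ that satisfy \eqref{EqJet} is null. This set contains the image of $Z_n(f_{a,b})\cap I$ by the $C^1$ diffeomorphism $g_v^{a,b}$, so $Z_n(f_{a,b})\cap I$ is null as well. Such parameters $(a,b)$ accumulate at $0$, which proves the lemma.
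\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{MainTheo}]
Combine Theorem~\ref{ThNonres} with Proposition~\ref{PropGeneric}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CoroPrinted}]
Since $L_f^k1$ has integral $1$, the right side of \eqref{EqMain} minus \eqref{EqPrinted} equals
\[\frac1{12}\big(\|L_f^k1\|_2^2-1\big)=\frac1{12}\|L_f^k1-1\|_2^2 .\]
For $k\ge1$, the function $L_f^k1-1=\sum_{|v|=k}g_v'-g_\emptyset'$ is a nontrivial integer combination of the $g_v'$. If $f$ is $k$-nonresonant, it is therefore nonzero almost everywhere.
\end{proof}

\end{document}
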